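\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{On the number of large degrees in an intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d_1\ge\dots\ge d_n$ be the degrees of an intersecting family $\F\subset\binom{[n]}{k}$. Huang and Rao proved that $d_{2k+1}\le\binom{n-2}{k-2}$ for $n>2k$. We prove that $d_{k+2}\le\binom{n-2}{k-2}$ for all $k\ge2$ and $n\ge 2k+3$. Neither $k+2$ nor $2k+3$ can be lowered in this statement. For large $k$ the bound also holds at $n=2k+2$, while at $n=2k+1$ the maximum number of degrees exceeding $\binom{n-2}{k-2}$ is $k+\Theta(k/\log k)$. We also determine the maximum of $d_{\ell+1}$ for all $4\le\ell\le k$ and $n\ge4k-4$, which is the optimal range for $\ell=4$. These results answer both questions of Huang and Rao.
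\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-subsets. A family $\F\subset\binom{[n]}{k}$ is \emph{intersecting} if no two of its members are disjoint. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, such a family has at most $\binom{n-1}{k-1}$ members when $n\ge2k$. The \emph{star}, formed by all $k$-sets through one element, attains this bound.

The \emph{degree} $d_i=d_i(\F)$ counts the members containing $i$. In this section the elements are labelled so that $d_1\ge\dots\ge d_n$. All degrees of the star but one are equal to $\binom{n-2}{k-2}$, and Huang and Zhao \cite{HZ} showed that every intersecting family with $n>2k$ has $d_n\le\binom{n-2}{k-2}$. Frankl and Wang \cite{FW} obtained the same bound for $d_{2k+1}$ when $n\ge6k-9$, and for $d_{k+2}$ when $n\ge3k^2$. Huang and Rao improved both ranges.

\begin{thm}[Huang, Rao \cite{HR}]\label{thm:HR}
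Let $\F\subset\binom{[n]}{k}$ be intersecting. If $n>2k$, then $d_{2k+1}\le\binom{n-2}{k-2}$. If $k$ is sufficiently large and $n>12k$, then $d_{k+2}\le\binom{n-2}{k-2}$.
\end{thm}

Call an element \emph{heavy} if its degree exceeds $\binom{n-2}{k-2}$, and let $\nu(n,k)$ be the largest number of heavy elements of an intersecting family in $\binom{[n]}{k}$. The first part of Theorem \ref{thm:HR} says that $\nu(n,k)\le2k$. The following example with $\ell=k$, due to Hilton and Milner \cite{HM}, shows that $\nu(n,k)\ge k+1$.

\begin{exam}\label{ex:HM}
For $2\le\ell\le k$, take the $k$-sets that contain $\{2,\dots,\ell+1\}$, together with those that contain $1$ and meet $\{2,\dots,\ell+1\}$. This family is intersecting and has $d_{\ell+1}=\binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}$.
\end{exam}

Huang and Rao \cite[Question 5.1]{HR} asked whether $\nu(n,k)=k+1$ for all $n\ge2k+M$ with $M$ an absolute constant, and whether one may take $M=3$. Their examples with $n=2k+2$ and $k\in\{4,5,7\}$ rule out $M=2$. Our main result gives a positive answer.

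\begin{thm}\label{thm:main}
Let $k\ge2$ and $n\ge2k+3$. Every intersecting family $\F\subset\binom{[n]}{k}$ satisfies
\[d_{k+2}(\F)\le\binom{n-2}{k-2}.\]
Equivalently, $\nu(n,k)=k+1$.
\end{thm}

Two values of $n>2k$ remain. At $n=2k+2$ there are only finitely many exceptions.

\begin{thm}\label{thm:2k+2}
If $k$ is sufficiently large, then $\nu(2k+2,k)=k+1$.
\end{thm}

At $n=2k+1$ the answer is different, although still asymptotic to $k$.

\begin{thm}\label{thm:2k+1}
For all $n>2k\ge4$ we have $\nu(n,k)\le\lfloor3k/2\rfloor+1$. Moreover, as $k\to\infty$,
\[k+(1-o(1))\frac{k}{\log_2k}\le\nu(2k+1,k)\le k+O\Bigl(\frac{k}{\log k}\Bigr).\]
\end{thm}

Finally we turn to $d_{\ell+1}$ for $4\le\ell\le k$. Example \ref{ex:HM} was known to be optimal for $n>2\ell^2k$ \cite{FW}, and for $n>C_\varepsilon k$ when $\ell\ge\varepsilon k$ and $k$ is large \cite{HR}. Huang and Rao \cite[Question 5.5]{HR} asked whether $n>Ck$ suffices for all $\ell$, and what the smallest such $C$ is.

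\begin{thm}\label{thm:ell}
Let $4\le\ell\le k$ and $n\ge4k-4$. Every intersecting family $\F\subset\binom{[n]}{k}$ satisfies
\[d_{\ell+1}(\F)\le\binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}.\]
\end{thm}

As observed in \cite{FW}, the family $\{A:|A\cap[5]|\ge3\}$ violates this bound for $\ell=4$ whenever $2k<n<4k-4$. So the smallest constant is $C=4$.

Section \ref{sec:tools} collects our tools. Theorem \ref{thm:2k+1} is proved in Section \ref{sec:odd}, Theorems \ref{thm:main} and \ref{thm:2k+2} in Section \ref{sec:main}, and Theorem \ref{thm:ell} in Section \ref{sec:ell}. Section \ref{sec:end} describes what is left open. An intersecting graph is a triangle or lies in a star, so we assume $k\ge3$ from now on.

\section{The shifting and spectral methods}\label{sec:tools}

We write $\F(i)=\{A\setminus\{i\}:i\in A\in\F\}$ and $\F(\bar i)=\{A\in\F:i\notin A\}$, and combine these as in $\F(\bar 1,i)$. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and $A-i$, and put $(x)_j=x(x-1)\cdots(x-j+1)$. The \emph{density} of a family in $\binom{X}{r}$ is its size divided by $\binom{|X|}{r}$. Two families are \emph{cross-intersecting} if every member of one meets every member of the other.

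The \emph{shift from $j$ to $i$} replaces each $A\in\F$ with $j\in A$, $i\notin A$ by $A-j+i$, unless that set is already in $\F$. It preserves the intersecting property \cite{EKR}. If it changes $\F$, then it raises $d_i$, lowers $d_j$ and fixes the other degrees. We use the Kruskal--Katona theorem in three standard forms.

\begin{thm}[Kruskal, Katona, Lov\'asz, Hilton; see \cite{Kr,Ka,Lo,FW}]\label{thm:KK}
\leavevmode
\begin{enumerate}
\item[(a)] Among $r$-uniform families of a given size, the colexicographic initial segment has the fewest $j$-sets in its shadow, for every $j\le r$.
\item[(b)] An $r$-uniform family of size $\binom xr$, with $x\ge r$ real, has at least $\binom xj$ sets of size $j$ in its shadow.
\item[(c)] Two cross-intersecting uniform families remain cross-intersecting when each is replaced by the lexicographic initial segment of the same size.
\end{enumerate}
\end{thm}

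We also need special cases of two stability theorems.

\begin{thm}[Frankl \cite{Fr}; in this form, Kupavskii and Zakharov \cite{KZ}]\label{thm:Frankl}
Let $n>2k\ge6$ and let $\F\subset\binom{[n]}k$ be intersecting. If $|\F(\bar i)|\ge\binom{n-4}{k-3}$ for all $i$, then $|\F|\le\binom{n-2}{k-2}+2\binom{n-3}{k-2}$.
\end{thm}

\begin{thm}[Frankl, Kupavskii \cite{FK}]\label{thm:FK}
Let $m>2r\ge6$, and let $\A,\B\subset\binom{[m]}r$ be cross-intersecting, both of size greater than $\binom{m-1}{r-1}-\binom{m-4}{r-1}+\binom{m-4}{r-3}$. Then some element $w$ satisfies $|\A(\bar w)|,|\B(\bar w)|\le\binom{m-4}{r-3}$.
\end{thm}

Say that $z$ \emph{attracts} a family $\G$ if $A-a+z\in\G$ whenever $a\in A\in\G$, $a<z$ and $z\notin A$.

\begin{lem}\label{lem:attract}
Let $j\in\{1,2\}$ and $r\ge2$, and suppose that the $j$ largest elements of $[n]$ attract $\G\subset\binom{[n]}r$. Let $|\G|\le\binom xr$ with $x\ge r+1$ real. Then at least $\frac{(r)_j}{(x)_j}|\G|$ members contain all of these $j$ elements, and at most $\frac{(x-r)_j}{(x)_j}|\G|$ members contain none of them.
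\end{lem}

\begin{proof}
First let $j=1$. In this case we allow any $x\ge r\ge1$. We may assume $|\G(\bar n)|=\binom wr$ with $w\ge r$. As $\G(n)$ contains the shadow of $\G(\bar n)$, we have $|\G(n)|\ge\binom w{r-1}$. Hence $|\G|\ge\binom{w+1}r$, so $w+1\le x$. Therefore $|\G(n)|/|\G(\bar n)|\ge\frac r{w-r+1}\ge\frac r{x-r}$, which gives both claims.

Now let $j=2$. Since $|\G(\bar n)|\le\binom{x-1}r$, the second claim follows by applying the case $j=1$ twice. For the first claim, decrease $x$ until $|\G|=\binom xr$. Then $|\G(n)|=\binom{x'}{r-1}$ with $x'\ge x-1$, and so $|\G(n,n-1)|\ge\binom{x'-1}{r-2}\ge\binom{x-2}{r-2}$.
\end{proof}

The next corollary is a form of the reduction by which Huang and Rao proved their bound on $d_{2k+1}$.

\begin{cor}\label{cor:mono}
If $n\ge2k+2$, then $\nu(n,k)\le\nu(n-1,k)$.
\end{cor}

\begin{proof}
Take an extremal family $\F$. By the Huang--Zhao theorem we may assume that $n$ is not heavy. Apply shifts from $n$ until none changes $\F$; heavy elements stay heavy. For a heavy $i$, consider the $(k-1)$-sets $T\subset[n]-i$ with $T+i\notin\F$. They form a family of size less than $\binom{n-2}{k-1}$ which is attracted by $n$. By Lemma \ref{lem:attract}, fewer than $\binom{n-3}{k-1}$ of them avoid $n$. So $i$ has degree greater than $\binom{n-3}{k-2}$ in $\F(\bar n)$.
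\end{proof}

Like Huang and Zhao \cite{HZ}, we use the spectrum of the Kneser graph; see \cite{GM} for background. Give $\binom{[n]}k$, $n>2k$, the uniform probability measure, and let $x_i$ be the indicator of $i\in A$. \emph{Level $j$} is the space of polynomials of degree at most $j$ in the $x_i$ that are orthogonal to all polynomials of lower degree. Let $W_j=W_j(f)$ be the squared norm of the projection of $f$ to level $j$. With $c_i=\E[fx_i]$ and $\bar c=\frac1n\sum_i c_i$, we have
\begin{equation}\label{eq:W1}
W_1=\frac{n(n-1)}{k(n-k)}\sum_i(c_i-\bar c)^2.
\end{equation}
Let $Kf(A)$ be the average of $f$ over the $k$-sets disjoint from $A$. The operator $K$ acts on level $j$ as the scalar $(-1)^j\lambda_j$, where $\lambda_j=(k)_j/(n-k)_j$ decreases with $j$.

\begin{lem}\label{lem:spectral}
A real function $f$ with mean $\alpha$ satisfies
\begin{equation}\label{eq:H}
(1+\lambda_3)\alpha^2\le\lambda_3\E f^2+\br{f,Kf}+(\lambda_1-\lambda_3)W_1 .
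\end{equation}
If $f$ is the indicator of an intersecting family, then $\br{f,Kf}=0$ and $W_2\le\frac{k(n-k-1)}{4n(n-2)}$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:H} rearranges $\br{f,Kf}\ge\alpha^2-\lambda_1W_1-\lambda_3(\E f^2-\alpha^2-W_1)$. For an intersecting family we similarly have $0\ge\alpha^2+\lambda_2W_2-\lambda_1(\alpha-\alpha^2-W_2)$. Hence $(\lambda_1+\lambda_2)W_2\le\lambda_1\alpha(1-\frac nk\alpha)\le\lambda_1\frac k{4n}$.
\end{proof}

Finally, let $p,p'$ be the densities of cross-intersecting families in $\binom{[m]}a$ and $\binom{[m]}b$, where $m>a+b$. The second normalized singular value of the bipartite Kneser graph has square $ab/((m-a)(m-b))$. The expander mixing lemma therefore gives
\begin{equation}\label{eq:mix}
pp'\le\frac{ab}{(m-a)(m-b)}(1-p)(1-p'),\qquad\text{and in particular}\quad p+p'\le1 .
\end{equation}

\section{Counting the large degrees when $n=2k+1$}\label{sec:odd}

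Throughout this section $n=2k+1$ and $\F\subset\binom{[n]}k$ is intersecting. An \emph{edge} is a pair of disjoint $k$-sets, and its \emph{colour} is the element that both sets miss. There are $\Delta=\binom{2k-1}{k-1}$ edges of each colour. Let $\theta_i=1-|\F(\bar i)|/\Delta$ be the proportion of edges of colour $i$ with no end in $\F$, and put $I=\sum_i\theta_i$. The $\theta_i$ play the role of the influences of a Boolean function; a similar correspondence was used by Kupavskii \cite{Ku}.

Summing $|\F(\bar i)|$ over $i$ gives $(k+1)|\F|=(n-I)\Delta$. Thus $I\ge1$ by the Erd\H{o}s--Ko--Rado theorem, and
\begin{equation}\label{eq:deg}
d_i-\binom{n-2}{k-2}=\Delta\Bigl(\theta_i-\frac{I-1}{k+1}\Bigr).
\end{equation}

\begin{lem}\label{lem:odd}
We have $I+2\sum_i\theta_i^2\ge3+\frac{3(I^2-1)}{2k+2}\ge3$.
\end{lem}

\begin{proof}
For the indicator of $\F$, inequality \eqref{eq:H} reads $(2k-1)\alpha^2-(k-2)\alpha\le2W_1$. Here $\alpha=\frac{n-I}{2n}$, and $W_1=\frac{k+1}{2n}\bigl(\sum_i\theta_i^2-I^2/n\bigr)$ by \eqref{eq:W1} and \eqref{eq:deg}. Substituting gives the claim.
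\end{proof}

The next lemma is a statement of Kahn--Kalai--Linial type; compare \cite{OW}. What matters for us is that its error term is proportional to $I-1$ rather than $I$. The proof adapts the martingale argument of Falik and Samorodnitsky \cite{FS} and of Rossignol \cite{Ro}.

\begin{lem}\label{lem:KKL}
There are absolute constants $C,j_0$ such that, if $\theta_1\ge\dots\ge\theta_n$ and $j_0\le j\le k$, then
\[1-\sum_{i\le j}\theta_i\le C(I-1)\Bigl(\frac1{\log j}+\frac jk\Bigr).\]
\end{lem}

\begin{proof}
Put $\varepsilon=I-1$. Lemma \ref{lem:odd} gives $I(1+2\theta_1)\ge3$, so $1-\theta_1\le\frac32\varepsilon$ and $\sum_{i\ge2}\theta_i\le3\varepsilon$. We may therefore assume $0<\varepsilon\le\log j$.

Write $h^{il}$ for the function $h$ composed with the transposition $(i\,l)$, and let $\mathcal E(h)=\frac1{2n}\sum_{i<l}\E(h-h^{il})^2$. This form has eigenvalue $r(n+1-r)/n$ on level $r$, so $\mathcal E(h)\ge\operatorname{Var}h$. The log-Sobolev inequality of Lee and Yau \cite[Theorem 5]{LY} states, for $n=2k+1$, that $\E[h^2\log(h^2/\E h^2)]\le C_0\mathcal E(h)$ with an absolute constant $C_0\ge1$. By Jensen's inequality it implies
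\begin{equation}\label{eq:LS}
\|h\|_2^2\log\bigl(\|h\|_2^2/\|h\|_1^2\bigr)\le C_0\,\mathcal E(h).
\end{equation}

Let $f$ be the indicator of $\F$. Suppose that exactly one of two $k$-sets $R+i$, $R+l$ lies in $\F$. Then the complement of $R+i+l$ is not in $\F$, and with the other set it forms an edge of colour $i$ or $l$ with no end in $\F$. This edge determines $R$. Hence $\E|f-f^{il}|\le\frac{k+1}n(\theta_i+\theta_l)$. With $\omega=k(k+1)/n^2\in[\frac15,\frac14]$ we obtain
\[\mathcal E(f)\le\omega I,\qquad\operatorname{Var}f=\omega-\frac{I^2-1}{4n^2}\ge\omega-\frac\varepsilon{2n},\qquad\mathcal E(f)-\operatorname{Var}f\le\varepsilon .\]

Let $P_i$ average over the permutations of $\{i+1,\dots,n\}$, and put $h_i=P_if-P_{i-1}f$. Then $h_i=P_iu_i$, where $u_i=\frac1{n-i+1}\sum_{l>i}(f-f^{il})$. So $\|h_i\|_1\le\|u_i\|_1\le2\theta_i$, and for $i\le k$,
\[\|h_i\|_2^2=\br{P_if-\tfrac12,u_i}\le\tfrac12\|u_i\|_1\le\omega\theta_i+3\varepsilon/k .\]
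Since $\sum_i\|h_i\|_2^2=\operatorname{Var}f$, the quantity $V=\sum_{i>j}\|h_i\|_2^2$ satisfies
\[V\ge\omega\Bigl(1-\sum_{i\le j}\theta_i\Bigr)-\frac{4j\varepsilon}k .\]
It remains to show that $V\le2C_0\varepsilon/\log j$, so assume $V\ge\varepsilon/\log j$.

The projections $P_i$ preserve levels, so $\sum_i\mathcal E(h_i)=\mathcal E(f)$. As $\mathcal E(h_i)\ge\|h_i\|_2^2$, it follows that $\sum_{i>j}\mathcal E(h_i)\le V+\varepsilon$. Also $\theta_{j+1}\le3\varepsilon/j$, so $\sum_{i>j}\|h_i\|_1^2\le36\varepsilon^2/j$. Summing \eqref{eq:LS} over the $h_i$ with $i>j$ and using the log-sum inequality, we get
\[V\log\frac{Vj}{36\varepsilon^2}\le C_0(V+\varepsilon).\]
The logarithm is at least $\log(j/(36\log^2j))$, which exceeds $C_0+\frac12\log j$ for $j\ge j_0$. This gives the required bound.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:2k+1}.}
By Corollary \ref{cor:mono} we may take $n=2k+1$. Suppose that $\F$ has $\nu=k+1+c$ heavy elements, where $c\ge1$, and put $\delta=\frac{I-1}{k+1}$. Subtract $\delta$ from $\theta_i$ for every heavy $i$. By \eqref{eq:deg}, the resulting $n$ numbers are nonnegative and at least two are positive. Their sum is $\rho=1-c\delta$. So $\delta<1/c$ and $\sum_i\theta_i^2<\nu\delta^2+2\delta\rho+\rho^2$. Inserting this in Lemma \ref{lem:odd} gives
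\[\delta\Bigl(k+2-4c+\delta\bigl(\tfrac{k+1}2+2c^2-2c\bigr)\Bigr)>0 .\]
Hence $\delta>0$ and $k-2c+\frac{k+1}{2c}>0$, which forces $2c\le k$. This is the first assertion.

Next apply Lemma \ref{lem:KKL} with $j=\lfloor\sqrt k\rfloor$. It yields
\[(\nu-j)\delta\le\sum_{i>j}\theta_i\le(I-1)\bigl(1+O(1/\log k)\bigr).\]
Dividing by $\delta$ shows that $\nu\le k+O(k/\log k)$.

For the lower bound we combine Example \ref{ex:HM} with the tribes function of Ben-Or and Linial \cite{BL}. Fix $0<\eta<1$ and let $b=\lceil\log_2k\rceil$. Choose $w$ disjoint \emph{blocks} of size $b$ in $[n]-1$, where $wb=k+(1-\eta)k/b+O(b)$. Let $\F$ consist of
\begin{enumerate}
\item[(a)] the $k$-sets through $1$ that contain some block \emph{or} meet every block;
\item[(b)] the $k$-sets avoiding $1$ that contain some block \emph{and} meet every block.
\end{enumerate}
A set of type (b) meets every member, so $\F$ is intersecting.

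Consider an edge $\{A,B\}$ of colour $i\ne1$, with $1\in A$. If $i$ is in no block, then exactly one of $A,B$ is in $\F$, so $\theta_i=0$. If $i$ is in the block $T$, then the edge has an end in $\F$ unless $T-i\subset B$, or $T-i\subset A$ and $B$ contains another block. A given pattern on $r\le2b$ elements has probability $(1+o(1))2^{-r}$, and $w2^{-b}=o(1)$. So the common value $\theta$ of $\theta_i$ on the blocks is at most $(1+o(1))2^{1-b}$. Counting the sets that contain one block and split all the others gives $1-\theta_1\ge(1-o(1))w2^{1-b}$.

By \eqref{eq:deg}, the block elements are heavy if $(wb-k-1)\theta<1-\theta_1$. This holds for large $k$, since $wb-k\le(1-\eta+o(1))w$. As $\eta$ was arbitrary, the proof is complete. \qed

\section{The $(k+2)$-th largest degree is at most $\binom{n-2}{k-2}$}\label{sec:main}

In this section we prove Theorems \ref{thm:main} and \ref{thm:2k+2}. By Corollary \ref{cor:mono} we may take $n\in\{2k+2,2k+3\}$. Put $L=[k+2]$ and $Q=[n]\setminus L$. Suppose that some intersecting family makes every element of $L$ heavy, and choose such a family $\F$ with $\sum_{i\in L}d_i$ maximal. For $i\in L$ let
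\[y_i=\Bigl(d_i-\binom{n-2}{k-2}\Bigr)\Big/\binom{n-2}{k-1}>0,\qquad\text{and put}\quad s=\sum_{i\in L}y_i .\]

For $S\subset L$ let $\F_S=\{A\setminus L:A\in\F,\ A\cap L=S\}$. By Theorem \ref{thm:KK}(c) we may assume that every $\F_S$ is a lexicographic initial segment of $\binom Q{k-|S|}$, since this replacement changes no degree in $L$. By maximality, no shift from $Q$ to $L$ changes $\F$, so $\F$ is $(k+2)$-shifted in the sense of \cite{HR}. Together these facts give
\begin{equation}\label{eq:shift}
A-j+i\in\F\quad\text{whenever } A\in\F,\ j\in A\cap Q,\ i<j,\ i\notin A .
\end{equation}
Let $\F'=\F\cap\binom{[2k+1]}k$. We first show that $\F$ is far from every star.

\begin{lem}\label{lem:far}
Let $k\ge6$ and $z\in L$. If $n=2k+2$, then $|\F(\bar z)|>\binom{2k-3}{k+1}$. If $n=2k+3$, then $|\F(\bar z)|>\binom{2k-1}{k+2}$.
\end{lem}

\begin{proof}
Suppose that this fails, say for $z=1$. For $i\in L-1$ let $\B_i=\F(\bar1,i)$, and let $\N_i$ consist of the $(k-2)$-subsets of $[n]\setminus\{1,i\}$ that are not in $\F(1,i)$. As $i$ is heavy, $|\N_i|<|\B_i|\le|\F(\bar1)|$. Let $b_i$ and $m_i$ count the members of $\B_i$ and $\N_i$, respectively, that lie inside $[2k+1]$. We claim that
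\begin{equation}\label{eq:ratio}
m_i<\frac{k-1}{k+1}\,b_i .
\end{equation}
By \eqref{eq:shift}, the elements of $Q$ attract $\N_i$. They also attract the family of complements in $[n]\setminus\{1,i\}$ of the members of $\B_i$. We apply Lemma \ref{lem:attract} to these two families.

If $n=2k+2$, take $j=1$ and $x=2k-3$. Then $b_i\ge\frac{k+1}{2k-3}|\B_i|$ and $m_i\le\frac{k-1}{2k-3}|\N_i|$, which gives \eqref{eq:ratio}.

If $n=2k+3$, take $j=2$. With $x=2k-1$ we get $b_i\ge\frac{(k+2)(k+1)}{(2k-1)(2k-2)}|\B_i|$. For $\N_i$ we may use $x=2k-1-\eta$ with $\eta=\frac4{k-2}\le1$, because
\[\binom{2k-1-\eta}{k-2}\ge\Bigl(1-\frac{\eta(k-2)}{k+2}\Bigr)\binom{2k-1}{k-2}=\binom{2k-1}{k+2}.\]
Thus $m_i$ is at most $|\N_i|$ times
\[\frac{(k+1-\eta)(k-\eta)}{(2k-1-\eta)(2k-2-\eta)}\le\frac{(k+1)k}{(2k-1)(2k-2)}\Bigl(1-\frac4{k(2k-2-\eta)}\Bigr).\]
The last factor is at most $1-\frac2{k(k+1)}=\frac{(k+2)(k-1)}{k(k+1)}$, and \eqref{eq:ratio} follows.

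Let $\gamma=|\F'(\bar1)|$. By \eqref{eq:shift}, the $b_i$ are the $k+1$ largest of the $2k$ degrees of $\F'(\bar1)$, so $\sum b_i\ge\frac{k+1}2\gamma$. Hence \eqref{eq:ratio} gives $\sum m_i<\sum b_i-\gamma$.

On the other hand, a $k$-set $A\subset[2k+1]$ misses exactly $|A\cap L|-1$ elements of $Q'=[2k+1]\setminus L$. So there are $\sum b_i-\gamma$ pairs $(B,j)$ with $B\in\F'(\bar1)$ and $j\in Q'\setminus B$. Likewise there are $\sum m_i$ pairs $(A,j)$ with $1\in A\in\binom{[2k+1]}k\setminus\F$ and $j\in Q'\setminus A$. The map $(B,j)\mapsto([2k+1]\setminus(B+j),j)$ is an injection from the former to the latter, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:2k+2}.}
Let $n=2k+2$ and $M=\binom{2k}{k-1}$, and let $\theta_i$ and $I$ be the parameters of $\F'$ from Section \ref{sec:odd}. A $k$-set $A$ misses $|A\cap L|$ of the $k$ elements of $Q$. By \eqref{eq:shift},
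\[(k-1+s)M=\sum_{i\in L}d_i=\sum_{j\in Q}|\F(\bar j)|\le k|\F'|=\frac{2k+1-I}2\,M .\]
With Lemma \ref{lem:odd} this gives
\begin{equation}\label{eq:s}
0<s\le\frac{3-I}2\le\sum_i\theta_i^2 .
\end{equation}

For a random $k$-set $A$, the variable $|A\cap L|$ has mean at most $\frac k2+1$ and variance at most $k$. Hence $(k-1)M<\sum_{A\in\F}|A\cap L|\le(\frac k2+1)|\F|+\sqrt k\binom nk$, and so $|\F|\ge(2-o(1))M$. For $i\in L$, the Erd\H{o}s--Ko--Rado theorem gives $|\F(\bar i)|\le\binom{2k}{k+1}$. Lemma \ref{lem:attract}, applied to the complements in $[n]-i$, then gives $|\F(\bar i)|\le\frac{2k}{k+1}|\F'(\bar i)|=(1-\theta_i)M$. Therefore $y_i\ge\theta_i-\eta$ for all $i\in L$, where $1/k\le\eta=o(1)$.

Let $J=\{i:\theta_i\ge\sqrt\eta\}$. Since $I<3$, we have $|J|\le3/\sqrt\eta$. By \eqref{eq:shift}, $\theta_j\le3/k$ for $j\notin L$, so $J\subset L$. Now \eqref{eq:s} implies $\sum_{i\in J}\theta_i(1-\theta_i)\le6\sqrt\eta=o(1)$. Lemma \ref{lem:KKL}, with $j$ a large constant, shows that $\max_i\theta_i\ge1/(2j)$. So $\theta_z=1-o(1)$ for some $z\in L$, and $|\F(\bar z)|=o(M)$. This contradicts Lemma \ref{lem:far}, because $\binom{2k-3}{k+1}=(\frac18+o(1))M$. \qed

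\medskip
From now on $n=2k+3$, so $|Q|=k+1$. For $S\subset L$ with $|S|\le k$, let $g(S)$ be the density of $\F_S$, and call $S$ a \emph{trace} if $g(S)>0$. By \eqref{eq:shift}, $\F_{S+i}$ contains the shadow of $\F_S$. Hence $g$ is increasing under inclusion.

\begin{lem}\label{lem:trace}
Every trace has at least three elements. Moreover $g(S)+g(S')\le1$ for disjoint $S,S'$.
\end{lem}

\begin{proof}
Suppose that a set $P\subset L$ with $|P|\le2$ contains a trace. A member of $\F$ avoiding $P$ could be shifted into $L\setminus P$ by \eqref{eq:shift}, so every member meets $P$. As $\F$ does not lie in a star, all traces have size at least two. If $S,S'$ are disjoint traces, then $g(S)+g(S')\le g(S)+g(L\setminus S)\le1$ by \eqref{eq:mix}.

Now suppose that $\{1,2\}$ is a trace, and let $U=L\setminus\{1,2\}$. For $1\le r\le k-1$ let $c_r$ be the average of $g(R+1)+g(R+2)-1$ over $R\in\binom Ur$. Comparing $\F$ with the star at $1$, we get
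\[\sum_{i\in U}\Bigl(d_i-\binom{n-2}{k-2}\Bigr)\le\sum_rw_rc_r,\qquad\text{where } w_r=r\binom kr\binom{k+1}{k-1-r}.\]
We have $c_r+c_{r'}\le0$ whenever $r+r'\le k$. So for $r\le k/2$ we have $c_r\le0$ and $c_{k-r}\le-c_r$, while $w_r/w_{k-r}=\frac{(k+2-r)(k+1-r)}{(r+2)(r+1)}\ge1$. Hence $\sum_rw_rc_r\le0$. This is impossible, as the elements of $U$ are heavy.
\end{proof}

\begin{lem}\label{lem:gap}
If $S,S'$ are disjoint traces, then $|S|+|S'|\ge k+1$. If equality holds, then $9g(S)g(S')\le(1-g(S))(1-g(S'))$.
\end{lem}

\begin{proof}
Let $q=\min Q$, and first suppose $|S|+|S'|=k+1$. The members of $\F_S$ and $\F_{S'}$ have sizes $a,a'\ge1$ with $a+a'=k-1$. Any $T\in\F_S$ and $T'\in\F_{S'}$ share at least two elements, since a single common element could be shifted to $L\setminus(S\cup S')$. If some member of $\F_S$ avoided $q$, then $\F_S$ would contain every $a$-set through $q$, including one disjoint from $T'-q$. So all members of $\F_S$, and likewise of $\F_{S'}$, contain $q$.

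Deleting $q$ leaves cross-intersecting families on $k$ points, with densities $p+p'\le1$. Put $x=\sqrt{g(S)}=\sqrt{pa/(k+1)}$ and define $x'$ similarly. By Cauchy--Schwarz $x+x'\le1$, so $xx'\le\frac14$ and
\[(1-x^2)(1-x'^2)=(1+xx')^2-(x+x')^2\ge2xx'+(xx')^2\ge9(xx')^2 .\]

If $|S|+|S'|\le k$, enlarge $S'$ until $|S|+|S'|=k$, and take $i\in L\setminus(S\cup S')$. The first member of $\F_S$ contains $q$. Shifting $q$ to $i$ gives a member of $\F_{S+i}$ that avoids $q$. This contradicts the first paragraph, applied to $S+i$ and $S'$.
\end{proof}

The main idea is to apply the spectral bound to $g$ on one point fewer. Regard $g$ as the function $A\mapsto g(A\cap L)$ on $\binom{[2k+2]}k$, let $\E$ denote the mean over this set, and write $t=|A\cap L|$. Put
\[\mu=\E t=\frac{k(k+2)}{2k+2},\qquad\alpha=\E g,\qquad\beta=\frac{\E[gt]}\mu,\qquad Z=(k+1)\binom{2k+2}k .\]
As $g$ is increasing, $\beta\ge\alpha$. A member of $\F$ misses $t+1$ elements of $Q$, so every function $\varphi$ of $A\cap L$ satisfies
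\begin{equation}\label{eq:transfer}
\E[g\varphi]=\frac1Z\sum_{A\in\F}(t+1)\varphi(A).
\end{equation}
We use the normalized variables
\[a=\frac{k-1}{2k+1},\qquad u=1-\frac\alpha a,\qquad X=\frac{k(\beta-\alpha)}a\ge0,\qquad Y=\frac{ks}{k-1}>0 .\]

\begin{lem}\label{lem:key}
If $k\ge6$, then
\[(1-u)\bigl(3k+6-(2k^2+4)u\bigr)\le8X^2+\bigl(2\sqrt k\,Y+1/\sqrt2\bigr)^2 .\]
\end{lem}

\begin{proof}
On $\binom{[2k+2]}k$ we have $\lambda_1=\frac k{k+2}$ and $\lambda_3=\frac{(k-1)(k-2)}{(k+1)(k+2)}$. Let $(A,A')$ be a random pair of disjoint $k$-sets, and let $r=|L\setminus(A\cup A')|$. Write $v=g(1-g)$, and use primes for values at $A'$. By \eqref{eq:mix}, Lemma \ref{lem:gap} and the AM--GM inequality,
\[gg'\le\begin{cases}\frac12\bigl(\frac{k-t}{t+1}v+\frac{k-t'}{t'+1}v'\bigr)&\text{if }r=0,\\[2pt] \frac16(v+v')&\text{if }r=1,\\[2pt] 0&\text{if }r=2.\end{cases}\]
Given $A$, the events $r=0$ and $r=1$ have probabilities $\frac{t(t-1)}{(k+1)(k+2)}$ and $\frac{2t(k+2-t)}{(k+1)(k+2)}$. For $k\ge6$,
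\[\frac{t(t-1)(k-t)}{t+1}+\frac23t(k+2-t)\le\frac{(k-1)^2}4+\frac{(k+2)^2}6\le(k-1)(k-2).\]
Hence $\br{g,Kg}\le\lambda_3\E v=\lambda_3(\alpha-\E g^2)$, and \eqref{eq:H} becomes
\begin{equation}\label{eq:Hg}
(2k^2+4)\alpha^2-(k-1)(k-2)\alpha\le(4k-2)W_1(g).
\end{equation}

Since $g$ depends only on $A\cap L$, its level-one part is a combination of $t-\mu$ and some $\xi=\sum_{i\in L}\xi_ix_i$ with $\sum\xi_i=0$ and $\sum\xi_i^2=1$. These two functions are orthogonal, with squared norms $\frac{\mu^2}{2k+1}$ and $\frac\mu{2k+1}$. Thus
\begin{equation}\label{eq:Wg}
W_1(g)=(2k+1)(\beta-\alpha)^2+\frac{2k+1}\mu\,\E[g\xi]^2 .
\end{equation}

To bound $\E[g\xi]$ we return to $\binom{[n]}k$. Let $M=\binom{2k+1}{k-1}$. Over the $M$ sets that contain $1$ and avoid $2$, the variable $t-1$ is hypergeometric, and $t+1$ has mean and variance
\[\kappa=\frac{(k+1)(k+2)}{2k+1},\qquad\sigma^2=\frac{(k-1)\kappa^2}{2(k+1)(k+2)} .\]
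Given $A\cap Q$, which determines $t$, the function $\xi$ has mean zero, and for $i\in L$ the mean of $\xi x_i$ is $\xi_i\Pr(1\in A,\,2\notin A\mid t)$. It follows that $\psi=(t+1-\kappa)\xi$ is orthogonal to every $x_i$, so it lies in level two. It also follows that $\sum_A\psi(A)^2=M\sigma^2$. By Cauchy--Schwarz and the bound on $W_2$ in Lemma \ref{lem:spectral},
\[\Bigl(\frac1{\kappa M}\sum_{A\in\F}\psi(A)\Bigr)^2\le\frac{\sigma^2}{\kappa^2}\cdot\frac{\binom nk}M\cdot\frac{k(k+2)}{4(2k+3)(2k+1)}=\frac{k-1}{4(k+3)(2k+1)}=:\zeta^2 .\]
Next, $\sum_{A\in\F}\xi(A)=M\sum_i\xi_iy_i$, where $y_i>0$ and $\xi_i^2\le\frac{k+1}{k+2}$. As $\kappa M/Z=\frac\mu{2k+1}$, identity \eqref{eq:transfer} gives
\[|\E[g\xi]|\le\frac\mu{2k+1}\Bigl(s\sqrt{\tfrac{k+1}{k+2}}+\zeta\Bigr).\]
Insert this and \eqref{eq:Wg} in \eqref{eq:Hg}, and divide by $a^2$. The left side becomes the left side of the lemma. The right side is at most
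\[8X^2+c\Bigl(s\sqrt{\tfrac{k+1}{k+2}}+\zeta\Bigr)^2,\qquad\text{where } c=\frac{(4k^2-1)k(k+2)}{(k+1)(k-1)^2}.\]
Finally, $c\,\frac{k+1}{k+2}\le\frac{4k^3}{(k-1)^2}$ and $c\,\zeta^2=\frac{(2k-1)k(k+2)}{4(k^2-1)(k+3)}\le\frac12$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $k\ge6$, $\tau=\frac{k+2}2$ and $V=\E[g\,(t-\tau)^2]$. Then
\[u\ge0,\qquad X\le1+\frac{k-2}2u-\frac{2V}{(k+2)a},\qquad Y\le Y_0\Bigl(1-\frac u{u_0}\Bigr),\]
where
\[Y_0=\frac{(k+2)(k^2+10k+6)}{(2k+1)(k+3)(k+4)},\qquad u_0=\frac{(k+4)(k^2+10k+6)}{2(k+1)(k+2)^2(k+3)} .\]
\end{lem}

\begin{proof}
For $i\in L$, Lemma \ref{lem:far} gives $|\F(\bar i)|=\binom x{k+2}$ with $x>2k-1$. Lemma \ref{lem:attract}, applied to the complements in $[n]-i$, yields $|\F(\bar i,\bar n)|\ge\binom{x-1}{k+1}\ge\binom{2k-2}{k-3}$. By \eqref{eq:shift}, the last bound also holds for $i\in Q-n$. So Theorem \ref{thm:Frankl} shows that $\F(\bar n)$ has density at most $a$ in $\binom{[2k+2]}k$. Now $\alpha$ is the average density of the families $\F(\bar j)$ with $j\in Q$, and $\F(\bar n)$ is the largest of them. Hence $u\ge0$.

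Similarly, $\E[g\,t(t-1)]/\E[t(t-1)]$ is the average density of the restrictions of $\F$ to the $2k$-sets containing $L$, so it is at most $\frac12$. We have $\E[t(t-1)]=k(k+2)a/2$ and $t(t-1)=(t-\tau)^2+(k+1)t-\tau^2$. Therefore
\begin{equation}\label{eq:beta}
2k\beta\le(k+2)\alpha+ka-\frac{4V}{k+2},
\end{equation}
which is the bound on $X$.

Lastly, $\frac t{t+1}\le\frac{\tau^2+t}{(\tau+1)^2}$. By \eqref{eq:transfer} and \eqref{eq:beta},
\[\sum_{i\in L}d_i=Z\,\E\Bigl[\frac{gt}{t+1}\Bigr]\le Z\,\frac{\tau^2\alpha+\mu\beta}{(\tau+1)^2}\le\frac{Z(k+2)a}{k+4}\Bigl(1-\frac{(k+2)^2u}{(k+1)(k+4)}\Bigr).\]
The left side equals $\binom{2k+1}{k-1}\bigl(s+\frac{(k+2)(k-1)}{k+3}\bigr)$, and $Z=\frac{2(k+1)^2}k\binom{2k+1}{k-1}$. Solving for $s$ gives the bound on $Y$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} We reach a contradiction for each value of $k$.

\smallskip\noindent\textbf{Case 1:} $k\ge7$.
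We have $Y_0\le\frac{15}{22}$ and $u_0\le\frac3{4k}$. Indeed, these inequalities reduce to $(k-7)(8k^2+17k+12)\ge0$ and $k^4-4k^3-23k^2+36k+36\ge0$. As $Y>0$, it follows that $0\le u<\frac3{4k}$. Also
\begin{multline*}
(1-u)\bigl(3k+6-(2k^2+4)u\bigr)-8\bigl(1+\tfrac{k-2}2u\bigr)^2\\=3k-2-(2k-1)(k+6)u+(8k-4)u^2 .
\end{multline*}
So Lemmas \ref{lem:key} and \ref{lem:linear} imply
\[3k-2-(2k-1)(k+6)u\le\Bigl(\frac{15}{11}\sqrt k\Bigl(1-\frac{4ku}3\Bigr)+\frac1{\sqrt2}\Bigr)^2 .\]
The left side is linear in $u$ and the right side is convex, so it suffices to show that this fails at both endpoints. It fails at $u=0$ because $\frac{15}{11}+\frac1{\sqrt{2k}}<1.64<\sqrt{3-2/k}$. It fails at $u=\frac3{4k}$ because $\frac{3k}2-\frac{41}4+\frac9{2k}>\frac12$.

\smallskip\noindent\textbf{Case 2:} $k=6$.
Now $a=\frac5{13}$, $Y_0<0.7$ and $u<u_0<0.127$, so $\alpha>0.335$. We have $\tau=4$ and $\Pr(t=4)=\frac{50}{143}$. By Lemma \ref{lem:trace}, the average of $g$ on $\binom L4$ is at most $\frac12$. Hence $V\ge\alpha-\frac{25}{143}>0.16$, and $X\le0.9+2u$. As in Case 1 we obtain
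\[17.52-128.8u\le\bigl(1.4\sqrt6\,(1-u/0.127)+1/\sqrt2\bigr)^2 .\]
At $u=0$ the right side is less than $17.2$, and at $u=0.127$ the left side exceeds $1$. So the inequality fails on the whole interval.

\smallskip\noindent\textbf{Case 3:} $k=5$.
Here $d_i\ge166$ for all $i\in L=[7]$. For a triple $S\subset L$, the family $\F_S$ is a graph on six points, and $\F_{L\setminus S}$ is a set of points lying in all of its edges. Call $S$ \emph{rich} if $|\F_S|+|\F_{L\setminus S}|>6$. In that case $S$ is a trace and $L\setminus S$ is not, so the rich triples form an intersecting family. Let $h\le15$ be their number, and let $h_x$ of them contain $x$.

By Lemma \ref{lem:trace}, all traces have size $3$, $4$ or $5$. A pair $(S,L\setminus S)$ contributes at most $45$ to $\sum_{i\in L}d_i$ if $S$ is rich, and at most $24$ otherwise. So $7\cdot166\le105+35\cdot24+21h$, and $h\ge11$. For the sum over $L-x$, the corresponding bounds are $30$ and $24$ if $x\in S$, and $45$ and $18$ if $x\notin S$. Thus
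\[6\cdot166\le90+15\cdot24+20\cdot18+6h_x+27(h-h_x),\]
that is, $21(h-h_x)\ge186-6h$. In particular $h_x<h$ for all $x$, so $h\le13$ by Theorem \ref{thm:Frankl}. This in turn gives $h_x\le h-6$.

Applied to the rich triples, \eqref{eq:W1} and \eqref{eq:H} give $\sum_xh_x^2\ge2h^2-5h$. But $\sum_xh_x^2\le3h(h-6)$. So $h=13$ and every $h_x$ is $0$ or $7$, which contradicts $\sum_xh_x=39$.

\smallskip\noindent\textbf{Case 4:} $k\le4$.
For $k=4$, Lemma \ref{lem:trace} gives $\sum_{i\in L}d_i\le15\cdot4+10\cdot5\cdot3=210<6\binom92$. For $k=3$ it gives $\F\subset\binom L3$, so every degree is at most $6<\binom71$. \qed

\section{Bounding the $(\ell+1)$-th largest degree}\label{sec:ell}

In this section $4\le\ell\le k$ and $n\ge4k-4$. Let $\br{a,b}=\binom{n-a-b}{k-a}$ be the number of $k$-sets that contain $a$ given elements and avoid $b$ others. Pascal's rule and the identity $(k-a)\br{a,b+1}=(n-k-b)\br{a+1,b}$ give
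\[\br{a,b}=\br{a+1,b}+\br{a,b+1},\qquad\br{a,b+1}\ge3\br{a+1,b}\quad\text{if }b+4\le3a .\]
We use these two facts without further mention. The use of Theorem \ref{thm:FK} to locate a triangle in Case 4 below is borrowed from work on diversity; see \cite[Claim 2.1]{Zh} and the papers of Frankl and Wang cited there.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:ell}.}
Order the degrees, and suppose $d_{\ell+1}>\br{2,0}+\br{\ell,1}$. Choose $i\in\{2,\dots,\ell+1\}$ maximizing $m=|\F(\bar1,\bar i)|$. Put $\gamma=|\F(\bar1)|$ and $N=\br{2,0}-|\F(1,i)|$. Since $d_i=\br{2,0}-N+\gamma-m$, we have
\begin{equation}\label{eq:contra}
\gamma>m+N+\br{\ell,1}.
\end{equation}
For $r\le\ell$, sort the members of $\F(\bar1)$ by how many of $2,\dots,r+1$ they miss. This gives
\begin{equation}\label{eq:count}
\gamma\le rm+\br{r,1}\qquad\text{and}\qquad2\gamma\le rm+2\br{r,1}+r\br{r-1,2}.
\end{equation}
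If $\ell\ge5$, the second bound with $r=5$ gives $\gamma\le\frac52m+3\br{4,2}$. Hence
\begin{equation}\label{eq:five}
N<\tfrac32m+3\br{4,2}\qquad\text{if }\ell\ge5 .
\end{equation}

The complements in $[n]\setminus\{1,i\}$ of the members of $\F(\bar1,\bar i)$ are $m$ sets of size $n-k-2$. No $(k-2)$-set in their shadow belongs to $\F(1,i)$. For $3\le r\le k$ we have $\br{r,2}=\binom{n-r-2}{n-k-2}$ and $\br{2,r}/\br{r,2}=\prod_{j=2}^{r-1}\frac{n-k-j}{k-j}\ge3^{r-2}$. Since $\binom x{k-2}/\binom x{n-k-2}$ decreases in $x$, Theorem \ref{thm:KK}(b) gives
\begin{equation}\label{eq:N1}
N\ge3^{r-2}\min\{m,\br{r,2}\}.
\end{equation}
If $0\le x\le\br{3,3}$, the first $\br{3,2}+x$ colexicographic $(n-k-2)$-sets are those inside $[n-5]$, together with $x$ sets $T+(n-4)$ with $T\subset[n-6]$. As $\binom{n-6}{n-k-3}=\binom{n-6}{k-3}$, double counting shows that these sets $T$ have at least $x$ subsets of size $k-3$ in total. So Theorem \ref{thm:KK}(a) gives
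\begin{equation}\label{eq:N2}
N\ge\br{2,3}+x\ge3\br{3,2}+x\qquad\text{if }m\ge\br{3,2}+x\text{ and }0\le x\le\br{3,3}.
\end{equation}

\smallskip\noindent\textbf{Case 1:} $m\le\br{4,2}$.
Take the largest $r\le\ell$ with $m\le\br{r,2}$. Then $r\ge4$, and $N\ge(r+2)m$ by \eqref{eq:N1}. If $r=\ell$, then \eqref{eq:count} contradicts \eqref{eq:contra}. If $r<\ell$, then $\br{r+1,1}\le\frac43\br{r+1,2}\le2m$. So \eqref{eq:count} gives $\gamma\le(r+3)m\le m+N$, again contradicting \eqref{eq:contra}.

\smallskip\noindent\textbf{Case 2:} $\br{4,2}<m\le\br{3,2}$.
By \eqref{eq:N1}, $N\ge3m$ and $N\ge9\br{4,2}$. For $\ell\ge5$, the average of these bounds contradicts \eqref{eq:five}. For $\ell=4$, the bound $\gamma\le4m+\br{4,1}$ contradicts \eqref{eq:contra}.

\smallskip\noindent\textbf{Case 3:} $m=\br{3,2}+x$ with $0<x\le\br{3,3}$.
By \eqref{eq:N2}, $N-\frac32m\ge\frac32\br{3,2}-\frac x2\ge\br{3,2}\ge3\br{4,2}$. This contradicts \eqref{eq:five} if $\ell\ge5$. For $\ell=4$, the second bound in \eqref{eq:count} gives $\gamma\le2m+2\br{3,2}+\br{4,1}\le m+N+\br{4,1}$, contradicting \eqref{eq:contra}.

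\smallskip\noindent\textbf{Case 4:} $m>\br{3,2}+\br{3,3}$.
Put
\[H=\br{2,1}-\br{2,4}+\br{4,2}=\br{3,1}+\br{3,2}+\br{3,3}+\br{4,2}.\]
By \eqref{eq:N2}, $N\ge3\br{3,2}+\br{3,3}\ge H$. Hence $|\F(1,\bar i)|\ge|\F(\bar1,i)|=\gamma-m>H$. These two families are cross-intersecting, and Theorem \ref{thm:FK} provides an element $w$ avoided by at most $\br{4,2}$ members of each.

Let $f(S)$ count the members of $\F$ that meet $\{1,i,w\}$ exactly in $S$. Then $f(\{1\}),f(\{i\})\le\br{4,2}$ and $f(\{i,w\})>\br{2,1}-\br{2,4}$. The last number counts the $(k-2)$-sets on $n-3$ points that meet a fixed triple. So Theorem \ref{thm:KK}(c) gives $f(\emptyset)\le\br{3,3}$. Consequently $f(\{w\})=m-f(\emptyset)>\br{3,2}$, which is the number of $(k-1)$-sets on $n-3$ points containing a fixed pair. By Theorem \ref{thm:KK}(c) again, $f(\{1,i\})\le\br{3,1}+\br{3,2}$. Altogether
\[|\F(\bar w)|=f(\emptyset)+f(\{1\})+f(\{i\})+f(\{1,i\})\le H+\br{4,2}\le N+m<\gamma .\]
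This means that $d_w>d_1$, the final contradiction. \qed

\section{Concluding Remarks}\label{sec:end}

We have determined $\nu(n,k)$ for all $n\ge2k+2$, apart from finitely many $k$ at $n=2k+2$. Our proof of Theorem \ref{thm:2k+2} needs $k$ to be large, and it does not identify the exceptions.

\begin{que}
For which $k$ is $\nu(2k+2,k)>k+1$? Are there values other than $4$, $5$ and $7$?
\end{que}

At $n=2k+1$, the bound $\lfloor3k/2\rfloor+1$ is attained for $k=3$ by $\binom{[5]}3$. It is attained for $k=4$ by the $4$-sets containing a line of a Fano plane, whose seven points have degree $22>\binom72$. For large $k$ we know only the order of magnitude of $\nu(2k+1,k)-k$.

\begin{que}
Is $\nu(2k+1,k)=k+(1+o(1))k/\log_2k$?
\end{que}

\end{document}
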